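\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\kb}{\bar\kappa}
\newcommand{\intd}{\,\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of uniqueness and radial symmetry\\ of magnetic skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Di Fratta, Muratov, Simon and Slastikov showed that, for all subcritical
  couplings, the planar easy-axis chiral magnet has a radial degree-one
  minimizer that is unique up to translations. This paper gives a short,
  self-contained proof, including the existence of the radial profile. The
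  profile and its calibration come together from one shooting argument for a
  first-order system whose unknowns are a side and the cosine of an angle of a
  triangle. Minimality and uniqueness then follow from Wolstenholme's inequality
  for that triangle.
\end{abstract}

\tableofcontents

\section{Introduction}

Topological solitons are usually sought within a symmetric ansatz, which reduces
the field equations to an ODE. It is much harder to decide whether the resulting
solution has less energy than every other field in its homotopy class. The model
case is due to Belavin and Polyakov \cite{BP}, who wrote the Dirichlet energy of
a map $\R^2\to\Sph$ as a multiple of its degree plus the integral of a square.
Explicit identities of this kind survive in chiral magnets when the potential is
specially tuned \cite{DM,BRS}.

Here we consider the magnetic skyrmions \cite{BY} of an ultrathin film with
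easy-axis anisotropy and interfacial Dzyaloshinskii--Moriya interaction. For
$m=(m',m_3):\R^2\to\Sph$, the energy and the degree are
\begin{gather}
  \widetilde E_{\kappa,Q}(m)=\int_{\R^2}\left(|\nabla m|^2+(Q-1)|m'|^2
     -2\kappa\, m'\cdot\nabla m_3\right)\intd x,\\
  \mathcal N(m)=\frac1{4\pi}\int_{\R^2}\omega_m\intd x,\qquad
  \omega_m:=m\cdot(\partial_1m\times\partial_2m).
\end{gather}
Degree-one minimizers were found in \cite{BMS} for $0<\kappa<\sqrt{(Q-1)/2}$,
and monotone radial solutions in \cite{GW} for small $\kappa$. The complete
answer is the following theorem of Di Fratta, Muratov, Simon and Slastikov
\cite[Theorem~1.1]{DMSS}.

\begin{theorem}\label{thm:main}
  Suppose that $Q>1$ and $0<\kappa<\frac4\pi\sqrt{Q-1}$. In the class of maps
  $m:\R^2\to\Sph$ with $m+e_3\in H^1(\R^2;\R^3)$ and $\mathcal N(m)=1$, the
  minimizers of $\widetilde E_{\kappa,Q}$ are exactly the translates of one map
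  \begin{equation}\label{eq:radial}
    m_*(x)=-\Big(\frac{x}{|x|}\sin\theta_*(|x|),\ \cos\theta_*(|x|)\Big).
  \end{equation}
  Here $\theta_*\in C^\infty([0,\infty))$, $\theta_*(0)=\pi$,
  $\theta_*(\infty)=0$, $\theta_*'<0$ on $[0,\infty)$, and
  $m_*\in C^\infty(\R^2;\Sph)$.
\end{theorem}

The proof in \cite{DMSS} takes a monotone radial profile from a companion paper
and determines its behavior at the origin and its Bessel asymptotics at infinity.
It then builds a calibration from the profile, checks its regularity at the
poles, and proves three differential inequalities to show that it lies below the
energy density. Uniqueness uses the regularity theory for systems of harmonic map
type. Duan \cite{Duan} and Li \cite{Li} treat models with a nonzero applied field
in a similar order: first the profile and its asymptotics, then the calibration
and its bounds.

We solve directly for the coefficients of the calibration, as functions of the
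height on the target sphere. They are cosines of the angles of a triangle, and
the energy density minus the calibration is a sum of two squares. One short
barrier lemma keeps the triangle nondegenerate, and the intermediate value
theorem produces the solution when $\kappa<\frac4\pi\sqrt{Q-1}$. The profile is
read off at the end. This requires no prior existence theorem, no singular
initial value problem, no asymptotic expansions and no regularity theory for
harmonic maps.

Several ingredients are borrowed. The calibration we arrive at is the one of
\cite{DMSS}. The barrier lemma is a variant of the crossing argument in
\cite[Proposition~6.1]{DMSS}, and the equality case is integrated as in that
paper. Duan \cite{Duan} interpreted the calibration bound for the Zeeman
potential as a set of triangle inequalities. That the equality case forces
Lipschitz continuity is observed by Li \cite{Li}. The sum of squares is the
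classical proof of Wolstenholme's inequality \cite{W},
$a^2+b^2+c^2\ge2bc\cos A+2ca\cos B+2ab\cos C$ for $A+B+C=\pi$. What is new is the
use of the triangle as the unknown, which merges the existence problem and the
calibration bound into a single elementary step.

\section{Setup and strategy}

Rescaling $x$ by $\sqrt{Q-1}$ turns the energy into
\begin{equation}
  E_{\kb}(m)=\int_{\R^2}e_{\kb}(m)\intd x,\qquad
  e_{\kb}(m):=|\nabla m|^2+|m'|^2-2\kb\, m'\cdot\nabla m_3,
\end{equation}
with $\kb=\kappa/\sqrt{Q-1}$. Let $\mathcal A$ be the set of $m:\R^2\to\Sph$ with
$m+e_3\in H^1(\R^2;\R^3)$, and let $\mathcal A_1$ be its subset of degree one.
Throughout, $t\in(-1,1)$, $s:=\sqrt{1-t^2}$, a dot denotes $d/dt$, and
$(v_1,v_2)^\perp:=(-v_2,v_1)$. The variable $t$ will stand for $-m_3$.

For $\rho,u\in\R$ with $1+\rho^2-2\rho u>0$, set
\begin{equation}\label{eq:triangle}
  q(\rho,u):=\sqrt{1+\rho^2-2\rho u},\qquad y(\rho,u):=\frac{\rho-u}{q},\qquad
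  \eta(\rho,u):=\frac{1-\rho u}{q}.
\end{equation}
If $\rho>0$ and $|u|<1$, then $u,y,\eta$ are the cosines of the angles opposite
to the sides $q,1,\rho$ of a triangle. With $\delta:=(1-u^2)/q^2$, expanding gives
\begin{equation}\label{eq:cosines}
  y^2+\delta=1,\qquad \eta^2+\rho^2\delta=1,\qquad u+y\eta=\rho\delta,\qquad
  \eta+\rho y=q.
\end{equation}
In particular,
\begin{equation}\label{eq:bounds}
  |y|\le1,\quad|\eta|\le1,\quad q\ge\tfrac12\max\{1,|\rho|\},\quad|q-1|\le|\rho|
  \qquad\text{whenever }|u|\le\tfrac34 .
\end{equation}

\begin{definition}
  An \emph{admissible pair} is a smooth solution $(\rho,u)$ on $(-1,1)$ of
  \begin{equation}\label{eq:system}
    s^2\dot\rho=\frac{\rho}{q(\rho,u)},\qquad
    \frac{d}{dt}\big(s^2u\big)=y(\rho,u)-\kb s,
  \end{equation}
  such that $\rho>0$ and $|u|\le\frac34$.
\end{definition}

The function $\rho(t)$ will be the radius of the circle on which the skyrmion has
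$m_3=-t$. The second equation in \eqref{eq:system} will make the terms linear in
$\nabla m$ a divergence. Theorem~\ref{thm:main} is the combination of the next
two statements.

\begin{proposition}\label{prop:existence}
  If $0<\kb<4/\pi$, then an admissible pair exists.
\end{proposition}

\begin{theorem}\label{thm:plane}
  Let $\kb>0$ and let $(\rho,u)$ be an admissible pair. Then the relation
  $\cos\theta_*(\rho(t))=t$ defines a function $\theta_*:(0,\infty)\to(0,\pi)$.
  The minimizers of $E_{\kb}$ in $\mathcal A_1$ are exactly the translates of the
  map \eqref{eq:radial}, and $\theta_*$ and $m_*$ have the properties listed in
  Theorem~\ref{thm:main}.
\end{theorem}

Besides basic facts on ODEs and Sobolev functions, we use two standard results.
First, $\mathcal N$ is integer-valued on $\mathcal A$ \cite{BN}. Second, for
$0<\alpha<1$ and integers $k\ge0$, $\Delta f\in L^\infty_{\rm loc}$ implies
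$f\in C^{1,\alpha}_{\rm loc}$, and $\Delta f\in C^{k,\alpha}_{\rm loc}$ implies
$f\in C^{k+2,\alpha}_{\rm loc}$ \cite{GT}. Both enter only in showing that $m_*$
is smooth at the origin.

\subsection*{Outline of the paper}

Section~\ref{sec:profile} proves Proposition~\ref{prop:existence},
Section~\ref{sec:identity} the energy identity, and Section~\ref{sec:main}
Theorem~\ref{thm:plane}. Section~\ref{sec:other}, which is not needed for
Theorem~\ref{thm:main}, recovers the further result \cite[Theorem~2.3]{DMSS} that
any monotone radial solution is the minimizer. In each section the statements
precede the proofs.

\section{Building the radial profile}\label{sec:profile}

Let $\bar u:=\max\{-\frac34,\min\{u,\frac34\}\}$. By the \emph{truncated system}
we mean \eqref{eq:system} with $q$ and $y$ evaluated at $(\rho,\bar u)$ instead of
$(\rho,u)$. The first lemma allows us to remove the truncation.

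\begin{lemma}\label{lem:barrier}
  Let $(\rho,u)$ be a $C^1$ solution on $(-1,1)$ of \eqref{eq:system} or of the
  truncated system, with $\rho\ge0$. If $\liminf|u|<\frac34$ both as $t\to-1$ and
  as $t\to1$, then $|u|\le\frac34$ on $(-1,1)$.
\end{lemma}

The second lemma converts an admissible pair into a profile.

\begin{lemma}\label{lem:profile}
  For an admissible pair, $\rho$ is an increasing diffeomorphism of $(-1,1)$ onto
  $(0,\infty)$. The function $\theta_*:=\arccos\circ\,\rho^{-1}$ satisfies
  \begin{equation}\label{eq:slope}
    -r\theta_*'(r)=q\sin\theta_*(r),
  \end{equation}
  where $q$ is evaluated at $t=\rho^{-1}(r)$. Moreover, $(\pi-\theta_*(r))/r$ has
  a finite positive limit as $r\to0$, and $\theta_*(r)\le Ce^{-r/2}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
  Suppose that $(\alpha,\beta)$ is a component of $\{|u|>\frac34\}$. By
  assumption $-1<\alpha<\beta<1$, so $u(\alpha)=u(\beta)=k\in\{\pm\frac34\}$ and
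  $k\dot u(\alpha)\ge0\ge k\dot u(\beta)$. At $\alpha$ and $\beta$ the second
  equation reads
  \[
    s\dot u=f-\kb,\qquad\text{where}\quad f(t):=\frac{2kt+y(\rho(t),k)}{s}.
  \]
  Hence $kf(\alpha)\ge kf(\beta)$. On the other hand,
  \[
    s^3\dot f=2k+t\,y(\rho,k)+\frac{1-k^2}{q(\rho,k)^3}\,s^2\dot\rho .
  \]
  If $k=\frac34$, this is at least $\frac32-1>0$, since $\dot\rho\ge0$. If
  $k=-\frac34$, then $u<0$ on $(\alpha,\beta)$. As $q(\rho,v)\ge\max\{1,\rho\}$
  for all $v\le0$, we have $s^2\dot\rho\le1$ and $q(\rho,k)\ge1$ there, so the
  expression is at most $-\frac32+1+\frac7{16}<0$. In both cases $kf$ is strictly
  increasing on $[\alpha,\beta]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
  Consider the truncated system in the unknowns $\rho$ and $G:=s^2u$. Its
  right-hand side is locally Lipschitz on $(-1,1)\times\R^2$, and
  \eqref{eq:bounds} gives
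  \begin{equation}\label{eq:apriori}
    s^2|\dot\rho|\le2|\rho|,\qquad|\dot G|\le1+\kb s .
  \end{equation}
  So every solution exists on all of $(-1,1)$, and $G$ extends to a Lipschitz
  function on $[-1,1]$. Either $\rho\equiv0$ or $\rho$ has no zero.

  \emph{Step 1: Shooting.} For $a\in(-1,0)$ and $b\ge0$, take the solution with
  $G(a)=0$ and $\rho(a)=b$. By dominated convergence,
  \[
    G(1)=\int_a^1\big(y(\rho,\bar u)-\kb s\big)\intd t
  \]
  is continuous in $b$. If $b=0$, then $\rho\equiv0$ and $\dot G=-\bar u-\kb s$ is
  negative wherever $G\ge0$, so $G(1)\le0$.

  If instead $a\to-1$ and $\rho(0)\to\infty$, then $\rho(t)\to\infty$ for each
  $t$ by \eqref{eq:apriori}. Hence $y\to1$ pointwise, and
  \[
    G(1)\to\int_{-1}^1(1-\kb s)\intd t=2-\frac{\pi\kb}2>0 .
  \]
  Thus there are $a_0\in(-1,0)$ and $R>0$ such that $G(1)>0$ whenever $a\le a_0$
  and $\rho(0)\ge R$. Since $\rho(0)\ge b$, the intermediate value theorem gives,
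  for each $a\le a_0$, a solution with $G(a)=G(1)=0$. It necessarily satisfies
  $0\le\rho(0)<R$ and $|G(0)|\le1+\kb$.

  \emph{Step 2: The limit $a\to-1$.} Along a sequence, the values
  $(\rho(0),G(0))$ converge, so the solutions converge locally uniformly to a
  solution with $\rho\ge0$. By the uniform Lipschitz bound, the limit has
  $G(\pm1)=0$. Integrating \eqref{eq:apriori} from the nearer endpoint gives
  $|G|\le(1-|t|)(1+\kb s)$, that is,
  \[
    |u|\le\frac{1+\kb s}{1+|t|}\to\frac12\qquad\text{as }t\to\pm1 .
  \]
  Lemma~\ref{lem:barrier} yields $|u|\le\frac34$. Therefore $(\rho,u)$ solves
  \eqref{eq:system} and is smooth.

  It remains to exclude $\rho\equiv0$. In that case $\dot G=-G/s^2-\kb s$. Then
  the function $G\sqrt{(1+t)/(1-t)}=(1+t)su$ has derivative $-\kb(1+t)<0$,
  although it tends to zero at both endpoints. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
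  Since $q\le1+\rho$, we have $\frac d{dt}(\rho+\log\rho)\ge s^{-2}$, which is not
  integrable at either endpoint. This proves the first claim, and
  \eqref{eq:slope} is the first equation of \eqref{eq:system}. Equivalently,
  $(\log\cot\frac{\theta_*}2)'=q/r$. By \eqref{eq:bounds}, the function
  $\log(r^{-1}\cot\frac{\theta_*}2)$ has derivative $(q-1)/r\in[-1,1]$, so it has
  a finite limit at $r=0$. This gives the behavior at the origin. The decay
  follows from $q/r\ge\frac12$.
\end{proof}

\section{The energy identity}\label{sec:identity}

Let $m\in\mathcal A$. From now on, functions of $t$ are evaluated at $t=-m_3(x)$.
Almost everywhere outside $\Omega:=\{m\ne\pm e_3\}$ we have $\nabla m=0$, and hence
$e_{\kb}(m)=\omega_m=0$. On $\Omega$ we write $m=-(sn,t)$ with $|n|=1$. The vectors
\[
  \tau_1:=(tn,-s),\qquad\tau_2:=(-n^\perp,0)
\]
form an orthonormal basis of $T_m\Sph$ with $\tau_1\times\tau_2=m$. Moving at unit
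speed along $\tau_1$ increases $t$ at rate $s$, and moving along $\tau_2$ turns $n$
toward $n^\perp$ at rate $1/s$. Define $P,W,M:\Omega\to\R^2$ by
\begin{equation}\label{eq:frame}
  \partial_im=P_i\,\tau_1+(W^\perp)_i\,\tau_2,\qquad M:=sn=-m' .
\end{equation}
Then $\nabla m_3=-sP$, and almost everywhere on $\Omega$
\begin{equation}\label{eq:density}
  e_{\kb}(m)=|P|^2+|W|^2+|M|^2-2\kb s\,P\cdot M,\qquad\omega_m=P\cdot W .
\end{equation}

We need the following case of the classical degree formula; compare
\cite{BN,DMSS,Duan,Li}.

\begin{lemma}\label{lem:degree}
  For $m\in\mathcal A$ and any bounded Borel function $g$ on $[-1,1]$,
  \[
    \int_{\R^2}g(-m_3)\,\omega_m\intd x=2\pi\,\mathcal N(m)\int_{-1}^1g\intd t .
  \]
\end{lemma}

\begin{proposition}\label{prop:identity}
  Let $(\rho,u)$ be an admissible pair, and regard $q,y,\eta,\delta$ as functions
  of $t$. Then every $m\in\mathcal A$ satisfies
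  \begin{equation}\label{eq:identity}
    E_{\kb}(m)=4\pi\,\mathcal N(m)\int_{-1}^1\eta\intd t
      +\int_\Omega\Big(|P-\eta W-yM|^2+\delta\,|\rho W-M|^2\Big)\intd x .
  \end{equation}
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
  For constant $g$ this is the definition of $\mathcal N$. A polynomial $g$ with
  mean zero on $[-1,1]$ has the form $\frac d{dt}(s^2f)$ with a polynomial $f$.
  Since $\partial_1m\times\partial_2m=\omega_m\,m$, we have
  \[
    \det\big(\nabla(fm_1),\nabla m_2\big)+\det\big(\nabla m_1,\nabla(fm_2)\big)
    =(-2tf+s^2\dot f)\,\omega_m=g\,\omega_m .
  \]
  The Jacobian of two functions in $H^1(\R^2)$ has integral zero, by density of
  $C_c^\infty$. So the formula holds for all polynomials. Both sides are integrals
  of $g$ against finite signed measures on $[-1,1]$, and these measures therefore
  coincide.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
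  Let $\mathcal R$ be the integrand over $\Omega$ in \eqref{eq:identity}. Expanding
  the two squares and using \eqref{eq:cosines} gives Wolstenholme's identity
  \begin{equation}\label{eq:wolstenholme}
    |P|^2+|W|^2+|M|^2=2\eta\,P\cdot W+2u\,W\cdot M+2y\,P\cdot M+\mathcal R .
  \end{equation}
  Let $G=s^2u$, and define $\Psi:\Sph\to\R^2$ by $\Psi(-(sn,t)):=G(t)n$ and
  $\Psi(\pm e_3):=0$. Its derivatives along $\tau_1$ and $\tau_2$ are $s\dot Gn$
  and $su\,n^\perp$. As $u$ and $\dot G=y-\kb s$ are bounded, $|\Psi|\le s^2$ and
  $|D\Psi|\le Cs$. Hence $\Psi\in C^1(\Sph;\R^2)$. Since $s=|m'|\in L^2$, it
  follows that $\Psi(m)\in W^{1,1}(\R^2;\R^2)$, so $\nabla\cdot\Psi(m)$ has integral
  zero. This divergence vanishes almost everywhere outside $\Omega$, and on $\Omega$
  the chain rule gives
  \[
    \nabla\cdot\Psi(m)=(y-\kb s)\,P\cdot M+u\,W\cdot M .
  \]
  Together with \eqref{eq:density} and \eqref{eq:wolstenholme}, this shows that
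  \[
    e_{\kb}(m)=2\eta\,\omega_m+2\,\nabla\cdot\Psi(m)+\mathcal R\qquad
    \text{a.e. on }\Omega .
  \]
  We integrate and apply Lemma~\ref{lem:degree} to $\eta$, extended by zero at
  $t=\pm1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
  Since $\delta>0$ and $\eta+\rho y=q$, the two squares in \eqref{eq:identity}
  vanish exactly where
  \begin{equation}\label{eq:equality}
    P=\frac{qs}\rho\,n,\qquad W=\frac s\rho\,n .
  \end{equation}
  At such points, \eqref{eq:bounds} and Lemma~\ref{lem:profile} give
  \begin{equation}\label{eq:lipschitz}
    |\nabla m|=\sqrt{1+q^2}\;\frac s\rho\le(2+\rho)\,\frac{\sin\theta_*(\rho)}\rho
    \le Ce^{-\rho/2}.
  \end{equation}

  \emph{Step 1: Minimality.} The map $m_*$ is continuous on $\R^2$ and smooth away
  from the origin. For it, $\rho=|x|=r$, $n=x/r$, $P=-\theta_*'n$ and $W=sn/r$, so
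  \eqref{eq:slope} says that it satisfies \eqref{eq:equality}. By
  \eqref{eq:lipschitz} and the decay of $\theta_*$, it is Lipschitz and belongs to
  $\mathcal A$. Its degree is $-\frac12\int_0^\infty\theta_*'\sin\theta_*\intd r=1$.
  By Proposition~\ref{prop:identity}, $m_*$ and its translates minimize $E_{\kb}$
  in $\mathcal A_1$, and every minimizer satisfies \eqref{eq:equality} almost
  everywhere on its set $\Omega$.

  \emph{Step 2: Uniqueness.} Let $m$ be a minimizer. By \eqref{eq:lipschitz} it has
  a Lipschitz representative. So $\Omega$ is open, and it is nonempty because
  $\mathcal N(m)\ne0$. On $\Omega$, by \eqref{eq:frame}, \eqref{eq:system} and
  \eqref{eq:equality},
  \[
    \partial_i(\rho n)=s\dot\rho\,P_i\,n+\frac\rho s\,(W^\perp)_i\,n^\perp
    =n_i\,n+(n^\perp)_i\,n^\perp=e_i\qquad\text{a.e.}
  \]
  Fix a component $U$ of $\Omega$. There is $x_0\in\R^2$ with $\rho n=x-x_0$ on $U$.
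  This means that $m=m_*(\cdot-x_0)$ on $U$, and hence on $\overline U$. On
  $\partial U$ we have $m=\pm e_3$, whereas $m_*\ne\pm e_3$ away from the origin.
  Thus $\partial U\subset\{x_0\}$. As $\R^2\setminus\{x_0\}$ is connected, it is
  contained in $U$, and $m=m_*(\cdot-x_0)$ everywhere.

  \emph{Step 3: Smoothness at the origin.} For $\varphi\in C_c^\infty(\R^2;\R^3)$
  and small $\varepsilon$, the maps $(m_*+\varepsilon\varphi)/|m_*+\varepsilon\varphi|$
  have degree one, since their degree is an integer and is continuous in
  $\varepsilon$. Hence $m_*$ is a weak solution of
  \[
    \Delta m=-|\nabla m|^2m+h-(h\cdot m)m,\qquad
    h:=(m'-\kb\nabla m_3,\ \kb\,\nabla\cdot m').
  \]
  The right-hand side is a polynomial in $(m,\nabla m)$, and it is bounded because
  $m_*$ is Lipschitz. Linear elliptic regularity gives
  $m_*\in C^{1,\alpha}_{\rm loc}$ and then, by iteration, $m_*\in C^\infty$. For
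  small $r\ge0$ we have $\theta_*(r)=\pi+\arcsin m_{*,1}(r,0)$, so
  $\theta_*\in C^\infty([0,\infty))$. Finally, Lemma~\ref{lem:profile} gives
  $\theta_*(0)=\pi$, $\theta_*(\infty)=0$ and $\theta_*'<0$ on $[0,\infty)$.
\end{proof}

Proposition~\ref{prop:existence}, Theorem~\ref{thm:plane} and rescaling prove
Theorem~\ref{thm:main}.

\section{Arbitrary monotone profiles}\label{sec:other}

The system \eqref{eq:system} is the radial Euler--Lagrange equation in other
variables, and Lemma~\ref{lem:barrier} applies to all of its monotone solutions
joining the poles.

\begin{proposition}
  Let $\kb>0$. Suppose that $\theta\in C^\infty(0,\infty)$ satisfies $\theta'<0$,
  $\theta(0+)=\pi$, $\theta(\infty)=0$ and
  \begin{equation}\label{eq:EL}
    \theta''+\frac{\theta'}r-\Big(1+\frac1{r^2}\Big)\sin\theta\cos\theta
    +\frac{\kb\sin^2\theta}r=0 .
  \end{equation}
  Then $\theta$ is the profile $\theta_*$ of an admissible pair. Consequently, the
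  associated radial map is the only minimizer of $E_{\kb}$ in $\mathcal A_1$, up to
  translations.
\end{proposition}

\begin{proof}
  Put $q:=-r\theta'/\sin\theta>0$ and $u:=(1+r^2-q^2)/(2r)$, so that $q=q(r,u)$.
  Equation \eqref{eq:EL} becomes
  \begin{equation}\label{eq:riccati}
    q'=\frac{q^2-1-r^2}r\cos\theta+\kb\sin\theta=-2u\cos\theta+\kb\sin\theta .
  \end{equation}
  Regard $\rho=r$ and $u$ as functions of $t=\cos\theta$. Then $s^2\dot\rho=\rho/q$.
  Differentiating $2ru=1+r^2-q^2$ gives $s^2\dot u=ru'/q=y+2tu-\kb s$. So
  \eqref{eq:system} holds, and it remains to check the endpoint condition of
  Lemma~\ref{lem:barrier}.

  Observe that a positive function $p$ with $dp/d\sigma=p^2-1+o(1)(1+p^2)$ as
  $\sigma\to\infty$ must tend to $1$. Indeed, $\gamma:=\arctan p$ satisfies
  $d\gamma/d\sigma=-\cos2\gamma+o(1)$. If $|\gamma-\frac\pi4|\ge\varepsilon$ at a
  sufficiently late time, then $|\gamma-\frac\pi4|$ grows at least linearly from
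  then on, and $\gamma$ leaves $(0,\frac\pi2)$. By \eqref{eq:riccati}, the
  observation applies to $p=q$ with $\sigma=-\log r$, and to $p=q/r$ with
  $\sigma=r$. Thus $q\to1$ as $r\to0$, and $q/r\to1$ as $r\to\infty$.

  Suppose that $|u|\ge\frac12$ for all small $r$. Then near $r=0$ the derivative
  $q'$ has the constant sign of $u$, by \eqref{eq:riccati}, and hence so does $q-1$.
  This contradicts $q^2-1=r(r-2u)$. Thus $\liminf_{t\to-1}|u|\le\frac12$.

  As $r\to\infty$, we have $-\theta'/\sin\theta\to1$, so $s$ decays exponentially,
  while $u=O(r)$. Hence $s^2u\to0$. Also $y=(q^2+r^2-1)/(2qr)\to1$, and
  l'H\^opital's rule gives $\lim_{t\to1}u=\lim_{t\to1}(y-\kb s)/(-2t)=-\frac12$.
  By Lemma~\ref{lem:barrier} the pair is admissible, and Theorem~\ref{thm:plane}
  applies.
\end{proof}

\end{document}
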